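\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Singular solutions by barriers]{Singular solutions of the stationary nonlinear Schr\"odinger equation: a short proof by barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35J61, 35Q55; Secondary: 35A21, 35J10}
\keywords{nonlinear Schr\"odinger equation, singular solutions, sub- and supersolutions, exponential decay}

\begin{abstract}
Mandel and Reichel showed that $-\Delta u+V(x)u=\Gamma(x)|u|^{p-1}u$ has an exponentially decaying distributional solution in $\R^n$ with a point singularity when $-\Delta+V$ has positive spectrum and $p$ is slightly larger than $\frac{n}{n-2}$. We give a short proof based on one pair of barriers. It needs weaker conditions on $V,\Gamma$ at the origin, and it yields the blow-up rate as well as nonnegativity for sign-changing $\Gamma$. The two linear estimates in the proof also give their regularity theorem for $1<p<\frac{n}{(n-2)_+}$.
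\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is concerned with unbounded solutions of the stationary nonlinear Schr\"odinger equation
\begin{equation}\label{nls}
-\Delta u+V(x)u=\Gamma(x)|u|^{p-1}u\quad\text{in }\R^n.
\end{equation}
The theory of its finite energy solutions goes back to Strauss \cite{Str} and Berestycki--Lions \cite{BL}. For distributional solutions the exponent $\frac{n}{n-2}$ is a threshold: Mandel and Reichel \cite{MR} proved regularity below it and constructed a singular solution just above it. Earlier constructions of singular solutions for $-\Delta u=u^p$ are due, among others, to Pacard \cite{Pac}, Mazzeo--Pacard \cite{MP} and Hor\'ak--McKenna--Reichel \cite{HMR}. For $-\Delta u=\Gamma(x)u^p$ in the punctured space see Chen--Huang--Zhou \cite{CHZ}.

\smallskip

The construction in \cite{MR} glues the explicit singular solution of $-\Delta u=u^p$ to a solution of an exterior ODE problem. The result is corrected by a critical point of a functional on $H^1(\R^n)$, found with Ekeland's principle. Decay then requires Kato class estimates and Persson's theorem, and positivity requires a second functional and a duality argument.

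We replace these steps by a pointwise comparison. With $m=\frac{2}{p-1}$ and $\lambda=m(n-2-m)$, a scalar multiple of $u$ solves \eqref{nls} with $\lambda\Gamma$ in place of $\Gamma$, and $\lambda\to0$ as $p\searrow\frac{n}{n-2}$. A fixed power $|x|^{-\gamma}$ with $0<\gamma<m$ is superharmonic with a margin that does not degenerate in this limit. Adding to and subtracting from the profile $|x|^{-m}$ a function that behaves like this power therefore gives a supersolution and a subsolution. Any solution between the two has the required singularity and decay.

\smallskip

The ingredients are known. The profile and the use of its small coefficient are taken from \cite{MR}. Cut-off profiles, and supersolutions for the linearized operator in weighted spaces, appear in \cite{MP} and in Chan--DelaTorre \cite{CD}, which is the closest work in method. There the linearized operator is inverted and a fixed point argument follows, whereas we apply barriers to the nonlinear equation itself. The sub- and supersolution principle is classical (cf.\ \cite{CS,DS,Ni}), and so are the local bootstrap estimate (cf.\ \cite{QS,Sim}) and Agmon's method \cite{Ag}, which is also used in \cite{MR}. We include proofs of all three.

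\medskip

For the existence result we make the following assumptions.
\begin{enumerate}
\item[(H1)] $V$ is bounded outside $B_1$, and $|V(x)|\le C_1|x|^\alpha$ a.e.\ in $B_1$ for some $\alpha>-2$.
\item[(H2)] The bottom $\Sigma$ of the $L^2$-spectrum of $-\Delta+V$ is positive.
\item[(H3)] $\Gamma\in L^\infty(\R^n)$, $\Gamma(0)>0$, and $|\Gamma(x)-\Gamma(0)|\le C_2|x|^\beta$ a.e.\ in $B_1$ for some $\beta>0$.
\end{enumerate}
They include the assumptions of \cite{MR}, where $\alpha\ge\frac{n-6}{2}$ and $\beta>\frac{n-2}{2}$. The regularity result concerns the equation
\begin{equation}\label{gen}
-\Delta u+V(x)u=g(x,u)\quad\text{in }\R^n
\end{equation}
with a Carath\'eodory function $g$. It involves the conditions
\begin{gather}
-C_3+C_4s^p\le g(x,s)\le C_3+C_5s^p\qquad(x\in\R^n,\ s\ge0),\label{g1}\\
|g(x,s)|\le C_6(|s|+|s|^p)\qquad(x\in\R^n,\ s\in\R),\label{g2}\\
\lim_{s\to0}\ \esssup_{x\in\R^n}\frac{|g(x,s)|}{|s|}=0,\label{g3}
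\end{gather}
in which $C_3,\dots,C_6$ are positive constants.

\begin{definition}
A distributional solution of \eqref{gen} is a function $u\in L^p_{loc}(\R^n)$ such that $Vu$ and $g(\cdot,u)$ are locally integrable and
\[
\int_{\R^n}u(-\Delta\phi+V\phi)\,dx=\int_{\R^n}g(x,u)\phi\,dx\quad\text{for all }\phi\in C_c^\infty(\R^n).
\]
\end{definition}

We speak of a \emph{weak solution} in an open set if this identity holds for test functions supported in that set and $\nabla u$ is locally integrable there. We speak of a \emph{strong solution} if $\Delta u$ is locally integrable and \eqref{gen} holds almost everywhere.

The next two theorems contain Theorems 2 and 3 of \cite{MR}.

\begin{theorem}[Supercritical case]\label{super}
Suppose that $n\ge3$ and that (H1), (H2), (H3) are satisfied. There is $\eps>0$ such that, whenever $\frac{n}{n-2}<p<\frac{n}{n-2}+\eps$, equation \eqref{nls} has a distributional solution $U\in C^1(\R^n\setminus\{0\})$ for which the following holds.
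\begin{itemize}
\item[(i)] $|x|^{\frac{2}{p-1}}U(x)$ has a positive limit as $x\to0$, so that $\esssup_{B_\delta}U=+\infty$ for every $\delta>0$. Moreover $U\in L^q(\R^n)$ for $1\le q<\frac{n(p-1)}{2}$.
\item[(ii)] For every $\delta>0$, $U$ belongs to $H^1(\R^n\setminus B_\delta)$ and solves \eqref{nls} weakly outside $B_\delta$.
\item[(iii)] For every $\mu\in(0,\sqrt\Sigma)$ one has $|U(x)|\le C_\mu e^{-\mu|x|}$ for $|x|\ge1$.
\item[(iv)] $U\ge0$.
\end{itemize}
\end{theorem}

\begin{theorem}[Subcritical case]\label{sub}
Suppose that $n\in\N$, $1<p<\frac{n}{(n-2)_+}$ and $V\in L^\infty(\R^n)$, and that $u$ is a distributional solution of \eqref{gen}.
\begin{enumerate}
\item If \eqref{g1} holds and $u\ge0$, then $u$ is a strong solution and belongs to $W^{1,\infty}_{loc}(\R^n)\cap W^{2,q}_{loc}(\R^n)$ for $1\le q<\infty$.
\item If \eqref{g2} holds and $u\in L^p(\R^n)$, then $u$ is a strong solution and belongs to $W^{1,q}(\R^n)\cap W^{2,q'}(\R^n)$ for $q\in[p,\infty]$, $q'\in[p,\infty)$. If also (H2) and \eqref{g3} hold, this extends to $q\in[1,\infty]$, $q'\in(1,\infty)$, and $|u(x)|\le C_\mu e^{-\mu|x|}$ in $\R^n$ for every $\mu\in(0,\sqrt\Sigma)$.
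\end{enumerate}
\end{theorem}

\begin{remark}~
\begin{enumerate}
\item Theorem \ref{super} covers all bounded potentials with (H2) in every dimension $n\ge3$, and (iv) needs no sign condition on $\Gamma$. In \cite{MR} the potential has to vanish at the origin if $n\ge7$, and (iv) is proved for $\Gamma\ge0$.
\item The endpoint $n=3$, $\alpha=-\frac32$ needs no special treatment below. The proof of Proposition 8 in the arXiv version of \cite{MR} uses that $\lambda^{m/2}\||x|^{\alpha+1-m}\|_{L^2(B_\rho)}\to0$ as $p\searrow\frac{n}{n-2}$, for a fixed radius $\rho$. At this endpoint, however, the square of that quantity is $2\pi m^m(1-m)^{m-1}\rho^{2-2m}$, which tends to $2\pi$.
\end{enumerate}
\end{remark}

We write $L=-\Delta+V$, $\Omega=\R^n\setminus\{0\}$ and $s_\pm=\max\{\pm s,0\}$. The open ball of radius $r$ about $y$ is $B_r(y)$, and $B_r=B_r(0)$. We fix $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$.

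If $V$ is bounded, or if $n\ge3$ and (H1) holds, then
\[
\int_{\R^n}|V|u^2\,dx\le\frac12\|\nabla u\|_{L^2}^2+C\|u\|_{L^2}^2\qquad(u\in H^1(\R^n)).
\]
In the second case this follows from Hardy's inequality, since $|V|\le\eta|x|^{-2}+C_\eta$ for every $\eta>0$. The operator in (H2) is the one defined by the corresponding quadratic form, so (H2) gives
\begin{equation}\label{form}
\|u\|_V^2:=\int_{\R^n}\big(|\nabla u|^2+Vu^2\big)\,dx\ge\Sigma\|u\|_{L^2}^2\qquad(u\in H^1(\R^n)).
\end{equation}
By these two inequalities $\|\cdot\|_V$ is an equivalent Hilbert norm on $H^1(\R^n)$.

Finally we recall the interior estimates for the Laplacian (\cite[Theorems 9.9 and 9.11]{GT}, combined with Weyl's lemma and Sobolev's embedding). For $1<q<\infty$, and whenever the right-hand sides are finite,
\begin{align}
\|u\|_{W^{2,q}(B_1(y))}&\le C\big(\|u\|_{L^q(B_2(y))}+\|\Delta u\|_{L^q(B_2(y))}\big),\label{cz}\\
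\|u\|_{C^1(B_1(y))}&\le C\big(\|u\|_{L^\infty(B_2(y))}+\|\Delta u\|_{L^\infty(B_2(y))}\big).\label{grad}
\end{align}

\section{Proof of Theorem \ref{super}}

Multiplying the unknown by a constant, we may assume $\Gamma(0)=1$. Fix $\tau\in(0,1)$ with $\tau\le\min\{\alpha+2,\beta\}$, so that
\begin{equation}\label{coef}
|x|^2|V(x)|+|\Gamma(x)-1|\le C|x|^\tau\quad\text{a.e. in }B_1.
\end{equation}
Put
\[
\gamma=n-2-\tau,\qquad m=\frac{2}{p-1},\qquad\lambda=m(n-2-m),\qquad\omega(x)=|x|^{-\gamma-2}e^{-\sqrt\Sigma|x|}.
\]
We only consider $\frac{n}{n-2}<p<1+\frac2\gamma$, that is, $0<\gamma<m<n-2$. In this section constants do not depend on $p$. We shall use the formula
\begin{equation}\label{power}
L|x|^{-t}=\big(t(n-2-t)+|x|^2V(x)\big)|x|^{-t-2}\quad\text{in }\Omega.
\end{equation}

\subsection{Construction of a comparison function}

\begin{lemma}\label{comp}
There is $\psi\in H^1_{loc}(\Omega)$, independent of $p$, such that $L\psi\ge\omega$ in $\Omega$ and
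\begin{equation}\label{psi}
0\le\psi(x)\le C_\mu|x|^{-t}e^{-\mu|x|}\quad\text{for all }t\in[\gamma,n-2],\ \mu\in(0,\sqrt\Sigma).
\end{equation}
\end{lemma}

\begin{proof}
By the Riesz representation theorem there is $h\in H^1(\R^n)$ with $Lh=e^{-\sqrt\Sigma|x|}$. Testing with $h_-$ gives $\|h_-\|_V^2\le0$, so $h\ge0$. The linear decay estimate of Appendix B (Proposition \ref{decay} with $\delta=0$) gives $h\le C_\mu e^{-\mu|x|}$ in $\R^n$ for every $\mu\in(0,\sqrt\Sigma)$. Set
\[
\psi=\psi_0+Mh,\qquad\psi_0=\frac{2}{\gamma\tau}\,\chi|x|^{-\gamma}.
\]
Since $\gamma(n-2-\gamma)=\gamma\tau$, \eqref{coef} and \eqref{power} show that $L\psi_0\ge|x|^{-\gamma-2}\ge\omega$ in a small punctured ball $B_r\setminus\{0\}$. Outside $B_r$ the function $L\psi_0$ is bounded and has bounded support, and $\omega\le r^{-\gamma-2}Lh$. Hence $L\psi\ge\omega$ in $\Omega$ if $M$ is large.

In $B_1$ we have $\psi\le C|x|^{-\gamma}$. Outside $B_1$ we have $\psi=Mh\le C_\mu|x|^{2-n}e^{-\mu|x|}$, by the bound for $h$ with a rate between $\mu$ and $\sqrt\Sigma$. This proves \eqref{psi}.
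\end{proof}

\subsection{Existence of a solution between two barriers}

We use the following form of the sub- and supersolution principle, which is proved in Appendix A.

\begin{proposition}\label{between}
Let $f:\Omega\times\R\to\R$ be a Carath\'eodory function that is bounded on compact sets. Let $\underline v\le\overline v$ belong to $H^1_{loc}(\Omega)\cap L^\infty_{loc}(\Omega)$ and satisfy $-\Delta\underline v\le f(x,\underline v)$ and $-\Delta\overline v\ge f(x,\overline v)$ weakly in $\Omega$. Then $-\Delta v=f(x,v)$ has a weak solution $v\in C^1(\Omega)$ with $\underline v\le v\le\overline v$.
\end{proposition}

We apply it to the equation
\begin{equation}\label{scaled}
Lv=\lambda\Gamma v_+^p\quad\text{in }\Omega,
\end{equation}
starting from the approximate solution $z=\chi|x|^{-m}$.

\begin{lemma}\label{barriers}
There are $K,\eps>0$ such that, for $\frac{n}{n-2}<p<\frac{n}{n-2}+\eps$, the functions $z-2K\psi$ and $z+2K\psi$ are a subsolution and a supersolution of \eqref{scaled}, respectively.
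\end{lemma}

\begin{proof}
Since $mp=m+2$ and $\tau-m>-\gamma$, \eqref{coef} and \eqref{power} give
\[
|Lz-\lambda\Gamma z^p|=\big||x|^2V+\lambda(1-\Gamma)\big|\,|x|^{-m-2}\le C|x|^{-\gamma-2}\quad\text{in }B_{1/2}\setminus\{0\}.
\]
The left-hand side is bounded in $B_1\setminus B_{1/2}$, uniformly in $p$, and vanishes outside $B_1$. So there is $K>0$, independent of $p$, with
\begin{equation}\label{err}
|Lz-\lambda\Gamma z^p|\le K\omega\quad\text{in }\Omega.
\end{equation}
Next take $\mu=\frac{n-2}{n}\sqrt\Sigma$, so that $p\mu>\sqrt\Sigma$. By the mean value theorem and \eqref{psi}, used with $t=m$ and with $t=\gamma$,
\begin{equation}\label{nonl}
\begin{aligned}
\big|\Gamma(z\pm2K\psi)_+^p-\Gamma z^p\big|&\le p\|\Gamma\|_{L^\infty}(z+2K\psi)^{p-1}\,2K\psi\\
&\le C|x|^{-m(p-1)-\gamma}e^{-p\mu|x|}\le C\omega.
\end{aligned}
\end{equation}
From $L\psi\ge\omega$, \eqref{err} and \eqref{nonl} we obtain, for either choice of sign,
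\[
\pm\Big(L(z\pm2K\psi)-\lambda\Gamma(z\pm2K\psi)_+^p\Big)\ge(2K-K-C\lambda)\,\omega.
\]
As $\lambda\to0$ for $p\searrow\frac{n}{n-2}$, the right-hand side is nonnegative if $\eps$ is small.
\end{proof}

Fix $p$ as in Lemma \ref{barriers}. Proposition \ref{between} with $f(x,s)=\lambda\Gamma(x)s_+^p-V(x)s$ yields a solution $v\in C^1(\Omega)$ of \eqref{scaled} with $|v-z|\le2K\psi$. Then $U:=\lambda^{\frac1{p-1}}v$ solves $LU=\Gamma U_+^p$ weakly in $\Omega$. By \eqref{psi},
\begin{gather}
U(x)=\lambda^{\frac1{p-1}}|x|^{-m}+O(|x|^{-\gamma})\quad\text{as }x\to0,\label{asym}\\
|U(x)|\le C_\mu|x|^{-m}e^{-\mu|x|}\quad\text{in }\Omega,\text{ for every }\mu\in(0,\sqrt\Sigma).\label{bound}
\end{gather}
Since $\gamma<m$ and $\frac nm=\frac{n(p-1)}2$, these two estimates give (i) and (iii).

\subsection{Energy away from the origin and positivity}

By \eqref{bound} and the equation, $U$ and $\Delta U$ decay exponentially. By \eqref{grad} so does $\nabla U$, and therefore $U\in H^1(\R^n\setminus B_\delta)$ for all $\delta>0$. By \eqref{asym} the function $U_-$ vanishes near the origin. It thus lies in $H^1(\R^n)$ and is an admissible test function, which gives
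\[
-\|U_-\|_V^2=\int_{\R^n}\Gamma U_+^pU_-\,dx=0.
\]
Hence $U\ge0$, and $U$ solves \eqref{nls} weakly in $\Omega$. This proves (ii) and (iv).

\subsection{The distributional solution property}

Near the origin $U^p$ and $VU$ are $O(|x|^{-m-2})$, which is integrable because $m+2<n$. Given $\phi\in C_c^\infty(\R^n)$, put $\chi_\delta=\chi(\cdot/\delta)$ and test the equation with $(1-\chi_\delta)\phi\in C_c^\infty(\Omega)$:
\[
\int_{\R^n}(1-\chi_\delta)\big(UL\phi-\Gamma U^p\phi\big)\,dx=-\int_{B_\delta}U\big(2\nabla\chi_\delta\cdot\nabla\phi+\phi\Delta\chi_\delta\big)\,dx.
\]
By \eqref{bound} the right-hand side is $O(\delta^{n-2-m})$. Letting $\delta\to0$ shows that $U$ is a distributional solution of \eqref{nls} in $\R^n$. \qed

\section{Proof of Theorem \ref{sub}}

The restriction on $p$ says precisely that $s:=\frac{p}{p-1}>\max\{1,\frac n2\}$. We may therefore use the local boundedness estimate of Appendix B (Proposition \ref{local}) with this $s$ and with $q=p$.

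\subsection{Proof of Theorem \ref{sub},(1)}

We have $|\Delta u|\le W|u|+C$ with $W=\|V\|_{L^\infty}+C|u|^{p-1}\in L^s_{loc}(\R^n)$. By Proposition \ref{local} the function $u$ is locally bounded, and hence so is $\Delta u$. Thus $u$ is a strong solution, and \eqref{cz}, \eqref{grad} give the asserted regularity. \qed

\subsection{Proof of Theorem \ref{sub},(2)}

Now $|\Delta u|\le W|u|$ with $W=\|V\|_{L^\infty}+C_6(1+|u|^{p-1})$, and $\|W\|_{L^s(B_2(y))}$ is bounded uniformly in $y$. Proposition \ref{local} gives
\[
\|u\|_{L^\infty(B_1(y))}\le C\|u\|_{L^p(B_2(y))}\qquad(y\in\R^n).
\]
So $u$ is bounded and tends to $0$ at infinity. It follows that $|\Delta u|\le C|u|$, that $u$ is a strong solution, and that $u,\Delta u\in L^q(\R^n)$ for $p\le q\le\infty$. By \eqref{grad}, $u\in W^{1,\infty}(\R^n)$. Integrating the $q$-th power of \eqref{cz} over $y\in\R^n$ gives $u\in W^{2,q}(\R^n)$ for $p\le q<\infty$.

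Assume also (H2) and \eqref{g3}. Let $0<\mu<\sqrt\Sigma$ and $0<\delta<\Sigma-\mu^2$. Then $|g(x,u)|\le\delta|u|$ a.e.\ outside a large ball, and $g(x,u)$ is bounded inside it. So Proposition \ref{decay} applies and gives $|u|\le C_\mu e^{-\mu|x|}$. The same bound follows for $\Delta u$ and, by \eqref{grad}, for $\nabla u$. Hence $u\in W^{1,q}(\R^n)$ for $1\le q\le\infty$, and \eqref{cz} gives $u\in W^{2,q'}(\R^n)$ for $1<q'<\infty$ as before. \qed

\section{Appendix A}

\begin{proof}[Proof of Proposition \ref{between}]
For $k\ge2$ let $A_k=\{\frac1k<|x|<k\}$. The truncated function
\[
\tilde f(x,s)=f\big(x,\max\{\underline v(x),\min\{s,\overline v(x)\}\}\big)
\]
is bounded on $A_k\times\R$. Assign to $w\in L^2(A_k)$ the solution $v\in\underline v+H_0^1(A_k)$ of $-\Delta v=\tilde f(x,w)$. This map is continuous in $L^2(A_k)$, and its range is bounded in $H^1(A_k)$ and hence relatively compact in $L^2(A_k)$. By Schauder's theorem it has a fixed point $v_k$.

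On the set $\{v_k>\overline v\}$ we have $\tilde f(x,v_k)=f(x,\overline v)$. Testing with $(v_k-\overline v)_+\in H^1_0(A_k)$ therefore gives $\int_{A_k}|\nabla(v_k-\overline v)_+|^2\,dx\le0$, so $v_k\le\overline v$. In the same way $v_k\ge\underline v$, and thus $-\Delta v_k=f(x,v_k)$ in $A_k$.

Consequently $v_k$ and $\Delta v_k$ are locally bounded in $\Omega$, uniformly in $k$. By rescaled versions of \eqref{grad} and the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to some $v$ with $\underline v\le v\le\overline v$. Dominated convergence gives $-\Delta v=f(x,v)$ in $\Omega$, and $v\in C^1(\Omega)$ by \eqref{grad}.
\end{proof}

\section{Appendix B}

Here we prove the two linear estimates used above.

\begin{proposition}\label{local}
Let $1\le q<\infty$ and $\max\{1,\frac n2\}<s\le\infty$ with $\frac1q+\frac1s\le1$. Suppose that the distributional Laplacian of $u\in L^q(B_2)$ is a function and that $|\Delta u|\le W|u|+F$ with $W,F\in L^s(B_2)$. Then
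\[
\|u\|_{L^\infty(B_1)}\le C\big(\|u\|_{L^q(B_2)}+\|F\|_{L^s(B_2)}\big),
\]
where $C$ depends only on $n,q,s$ and an upper bound for $\|W\|_{L^s(B_2)}$.
\end{proposition}

\begin{proof}
Let $\kappa=\min\{1,\frac2n\}$. The fundamental solution $\Phi$ of $-\Delta$ lies in $L^t_{loc}(\R^n)$ if $0\le1-\frac1t<\kappa$. For $1\le r'<r\le2$ the function $u+\Phi*(1_{B_r}\Delta u)$ is harmonic in $B_r$ by Weyl's lemma. The mean value property and Young's inequality therefore give
\begin{equation}\label{gain}
\|u\|_{L^b(B_{r'})}\le C\big(\|u\|_{L^1(B_r)}+\|\Delta u\|_{L^a(B_r)}\big)\quad\text{if }0\le\tfrac1a-\tfrac1b<\kappa.
\end{equation}
Choose $N\in\N$ with $\frac1s+\frac1{Nq}<\kappa$, and put $\frac1{q_j}=\frac1q(1-\frac jN)$ and $r_j=2-\frac jN$. Use \eqref{gain} with $\frac1a=\frac1{q_j}+\frac1s$ and $b=q_{j+1}$, and estimate $W|u|+F$ by H\"older's inequality. This yields
\[
\|u\|_{L^{q_{j+1}}(B_{r_{j+1}})}\le C\big(\|u\|_{L^{q_j}(B_{r_j})}+\|F\|_{L^s(B_2)}\big)\qquad(j=0,\dots,N-1).
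\]
Since $q_N=\infty$ and $r_N=1$, the claim follows.
\end{proof}

\begin{proposition}\label{decay}
Assume (H2), and assume that $V$ is bounded or that $n\ge3$ and (H1) holds. Let $u\in H^1(\R^n)$ or $u\in W^{1,\infty}(\R^n)$ be a weak solution of $Lu=f$ in $\R^n$, where
\[
|f|\le\delta|u|+Me^{-\sqrt\Sigma|x|}
\]
with $0\le\delta<\Sigma$ and $M\ge0$. Then $|u|\le C_\mu e^{-\mu|x|}$ a.e.\ in $\R^n$ for every $\mu\in(0,\sqrt{\Sigma-\delta})$.
\end{proposition}

\begin{proof}
\emph{Step 1: an integral bound.} For $k\in\N$ let $\xi=\exp(\mu\min\{|x|,2k-|x|\})$. Then $\xi\le e^{\mu|x|}$, $|\nabla\xi|=\mu\xi$ a.e., and $\xi$ decays exponentially. In particular $\xi u$ and $\xi\nabla u$ are square integrable. Testing with $\chi(\cdot/R)\xi^2u$ and letting $R\to\infty$ shows that $\xi^2u$ may be used as a test function. From $\nabla u\cdot\nabla(\xi^2u)=|\nabla(\xi u)|^2-\mu^2\xi^2u^2$ and \eqref{form} we get
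\[
\Sigma\|\xi u\|_{L^2}^2\le\|\xi u\|_V^2=\mu^2\|\xi u\|_{L^2}^2+\int_{\R^n}f\xi^2u\,dx.
\]
The bound on $f$ now gives
\[
(\Sigma-\mu^2-\delta)\|\xi u\|_{L^2}\le M\big\|e^{(\mu-\sqrt\Sigma)|x|}\big\|_{L^2}<\infty.
\]
Letting $k\to\infty$ we obtain $e^{\mu|x|}u\in L^2(\R^n)$.

\smallskip

\emph{Step 2: the pointwise bound.} We have $|\Delta u|\le(|V|+\delta)|u|+Me^{-\sqrt\Sigma|x|}$. For $|y|\ge3$, and for all $y$ if $V$ is bounded, Proposition \ref{local} with $q=2$ and $s=\infty$ yields
\[
\|u\|_{L^\infty(B_1(y))}\le C\big(\|u\|_{L^2(B_2(y))}+e^{-\sqrt\Sigma|y|}\big)\le C_\mu e^{-\mu|y|}.
\]
It remains to bound $u$ on $B_3$ when $n\ge3$ and (H1) holds. In this case $V\in L^s_{loc}(\R^n)$ for some $s>\frac n2$, and $u\in L^q_{loc}(\R^n)$ for $q=\frac{2n}{n-2}$. Since $\frac1q+\frac1s<\frac{n+2}{2n}<1$, Proposition \ref{local} applies once more.
\end{proof}

\end{document}
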